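\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,a4wide}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{unthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opol}{\mathrm{OPol}}
\newcommand{\osym}{\mathrm{O}\Lambda}
\newcommand{\onh}{\mathrm{ONH}}
\newcommand{\oh}{\mathrm{OH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sch}{\mathfrak{s}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\title{The geometry of odd symmetric functions}
\author{Claude}
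\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Odd symmetric functions and the odd nilHecke algebra were introduced algebraically, as signed analogues of rings attached to complex flag varieties. We show that they come from real flag manifolds. A word length on $O(n)$ filters the cochains of $BO(n)$, and the associated graded complex has the odd symmetric polynomials as its cohomology ring. With twice the differentials of Ellis and Qi, this ring is quasi-isomorphic to the integral cochain algebra of $BO(n)$, and the odd nilHecke algebra to an equivariant convolution algebra of the real flag manifold. Odd Schur functions correspond to real Schubert cells, and the odd Littlewood-Richardson rule computes the integral cohomology rings of real Grassmannians.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{The even story}

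Much of the importance of the ring $\Lambda_n$ of symmetric polynomials comes from topology.
\begin{enumerate}
\item It is the cohomology ring of $BU(n)$. Its inclusion in the polynomial ring is restriction to the diagonal torus, and its coproduct is induced by the Whitney sum.
\item Schur polynomials give the Schubert classes of complex Grassmannians, so the Littlewood-Richardson coefficients describe the cup product. On the full flag variety, the Schubert expansion of a polynomial is computed by divided differences \cite{BGG}, \cite{Dem}.
\item For $\pi:BU(1)^n\to BU(n)$, the Ext algebra of the derived direct image $\pi_*\Z$ is the nilHecke algebra. This is the equivariant convolution algebra of the flag variety, and the rank one case of the geometric construction of quiver Hecke algebras \cite{VV}.
\item With real coefficients, dg modules over $\Lambda_n$ describe the $U(n)$-equivariant derived category of a point \cite{BL}.
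\end{enumerate}

All the algebra in this list has an \textit{odd} counterpart, in which distinct variables anticommute. Ellis and Khovanov defined odd symmetric functions \cite{EK}. The odd nilHecke algebra $\onh_n$ was introduced by Kang, Kashiwara and Tsuchioka \cite{KKT} and by Ellis, Khovanov and Lauda \cite{EKL}, who also defined the odd symmetric polynomials $\osym_n$ and the odd Grassmannian rings $\oh_{k,n}$. Ellis proved that the various definitions of odd Schur functions agree and found their Littlewood-Richardson rule \cite{E}, as a first step toward interpretations like those above.

The topology has been missing. The authors of \cite{EKL} hoped that their rings would lead to a geometry, and a decade later Brundan and Kleshchev noted that no known cohomology theory lay behind their equivariant versions \cite{BK}. Ordinary cohomology cannot serve, because $\osym_n$ is not graded commutative. The closest result we know is due to Eberhardt, Naisse and Wilbert \cite{ENW}, building on Naisse and Vaz \cite{NV}. They identify the odd rings of two-row Springer fibers, where the variables square to zero, with the cohomology rings of real Springer fibers. They also point out the obstacle to going further: already $H^*(\R P^2;\Z)$ has torsion and the wrong rank. Modulo $2$ there is a close parallel between sheaves on real and complex flag manifolds \cite{Hone}, but there the odd signs are invisible.

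Our answer is that the odd rings consist of \textit{cochains} on real spaces. In one variable this is familiar, since the normalized cochain algebra of the group $O(1)=\Z/2$ is $\Z[y]$, with $y$ in degree $1$ and $dy=2y^2$. We extend this observation to odd versions of (1)--(4) over the integers.

\subsection{Outline of this paper}

Section \ref{sec-review} recalls the algebra we need, including a differential $d$ on $\osym_n$ which is twice that of Ellis and Qi \cite{EQ}. In Section \ref{sec-oh} we attach a cohomology theory, which we call odd cohomology, to a topological group with a multiplicative filtration. We filter $O(n)$ by word length in a path of reflections and prove the following (Theorem \ref{thm-borel}).

\begin{unthm}
The odd cohomology ring of $BO(n)$ is $\osym_n$, and the dg ring $(\osym_n,d)$ is quasi-isomorphic to the singular cochain algebra $C^*(BO(n);\Z)$. The inclusion of $\osym_n$ in the skew polynomials corresponds to restriction to $O(1)^n$, and the odd coproduct to the Whitney sum.
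\end{unthm}

\noindent Along the way we find that odd divided differences compute Schubert expansions on the real flag manifold (Theorem \ref{thm-bgg}). Section \ref{sec-schubert} gives the geometric meaning of the odd Littlewood-Richardson coefficients $c_{\mu\nu}^\lambda$ (Theorem \ref{thm-lr} and Corollary \ref{cor-ring}).

\begin{unthm}
The cellular cochains of the real Grassmannian $\Gr_k(\R^n)$ form a dg module over $\osym_k$ which models cup product with cochains from $BO(k)$. If $\lambda^*$ is dual to the suitably oriented Schubert cell of shape $\lambda$, then
\[
s_\lambda\cdot1=\lambda^*,\qquad s_\mu\cdot\nu^*=\sum_\lambda c_{\mu\nu}^\lambda\,\lambda^*.
\]
The cohomology of $(\oh_{k,n},d)$ is isomorphic to $H^*(\Gr_k(\R^n);\Z)$ as a ring.
\end{unthm}

\noindent Finally, Section \ref{sec-sheaves} treats sheaves (Theorem \ref{thm-sheaves} and its corollaries).

\begin{unthm}
Let $\pi:BO(1)^n\to BO(n)$, and let $L$ be the rank one local system with monodromy $(-1)^{i-1}$ on the $i$-th factor. The dg ring $\RHom(\pi_*L,\pi_*L)$ is quasi-isomorphic to $\onh_n$ with the differential $x_i\mapsto2x_i^2$, $\partial_i\mapsto2$. The whole equivariant derived category $D^b_{O(n)}(\mathrm{pt};\Z)$ embeds fully in the homotopy category of dg $\osym_n$-modules.
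\end{unthm}

Several of our tools are borrowed. Filtering a bar complex by word length is the norm filtration of B\"odigheimer and Visy for discrete groups \cite{Visy}. For metric spaces the same idea gives Hepworth's magnitude cohomology, which is likewise a noncommutative ring \cite{Hep}. The Bruhat cells of real flag manifolds and compact groups are studied in \cite{RS} and \cite{PS}. We pass from odd cohomology to cochains by Deligne's d\'ecalage \cite{Del}.

\section{Review of odd symmetric polynomials}\label{sec-review}

\subsection{Odd divided differences}

We follow \cite[Section 2]{EKL}, except that our degrees are half of theirs. The ring $\opol_n$ is generated by $x_1,\ldots,x_n$ in degree $1$, with $x_ix_j=-x_jx_i$ for $i\neq j$. Put $y_i=(-1)^{i-1}x_i$. The symmetric group acts by $s_i(x_j)=-x_{s_i(j)}$. The operator $\partial_i$ sends $x_i$ and $x_{i+1}$ to $1$, kills the other variables, and satisfies
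\[
\partial_i(fg)=\partial_i(f)g+s_i(f)\partial_i(g).
\]

Let $K_i$ be the subring generated by $y_i+y_{i+1}$, $y_iy_{i+1}$, and the $y_j$ with $j\neq i,i+1$. It is killed by $\partial_i$. Since $y_i^2=y_i(y_i+y_{i+1})-y_iy_{i+1}$, the group $K_i+y_iK_i$ is stable under left multiplication by every variable. Hence
\begin{equation}\label{eqn-K}
\opol_n=K_i\oplus x_iK_i,\qquad\partial_i(a+x_ib)=b\quad(a,b\in K_i).
\end{equation}
In particular $\partial_i$ is right $K_i$-linear with kernel $K_i$.

The ring of \textit{odd symmetric polynomials} is $\osym_n=\bigcap_iK_i$. It is generated by the elements $e_r=\sum_{i_1<\cdots<i_r}y_{i_1}\cdots y_{i_r}$. For $J\subseteq\{1,\ldots,n-1\}$ put $\osym_J=\bigcap_{i\in J}K_i$. If the subgroup $W_J$ generated by the $s_i$ with $i\in J$ is $S_{n_1}\times\cdots\times S_{n_m}$, then $\osym_J$ is the graded tensor product of the rings $\osym_{n_j}$. The inclusion $\osym_{a+b}\subset\osym_a\otimes\osym_b$ sends $e_r$ to $\sum_ie_i\otimes e_{r-i}$, which is the coproduct of \cite{EK}.

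The \textit{odd nilHecke algebra} $\onh_n$ is generated by the $\partial_i$ and the left multiplications by the $x_j$. It is the ring of all right $\osym_n$-linear endomorphisms of $\opol_n$ \cite[Section 2.2]{EKL}. Reduced words define operators $\partial_w$ up to sign, and $\partial_u\partial_v$ equals $\pm\partial_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$ and $0$ otherwise. With $\delta_n=(n-1,\ldots,1,0)$ one has $\partial_{w_0}(x^{\delta_n})=\pm1$. So the \textit{odd Schubert polynomial} $\sch_w=\partial_{ww_0}(x^{\delta_n})$, which is indexed by $w^{-1}$ in \cite{EKL}, has degree $\ell(w)$ and satisfies
\begin{equation}\label{eqn-schubert}
\partial_{w^{-1}}\sch_w=\pm1,\qquad
\partial_{u^{-1}}\sch_w=0\ \text{ if }u\neq w,\ \ell(u)\geq\ell(w),\qquad
\partial_i\sch_w=0\ \text{ if }s_iw>w.
\end{equation}

Let $d$ be the graded derivation of $\opol_n$ with
\[
d(y_i)=2y_i^2.
\]
It squares to zero. It preserves each $K_i$, because $d(y_i+y_{i+1})=2(y_i+y_{i+1})^2$ and $d(y_iy_{i+1})=2(y_i+y_{i+1})y_iy_{i+1}$. Thus every $\osym_J$ is a dg ring.

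\subsection{Odd Schur functions}

The \textit{odd Schur polynomials} are
\[
s_\lambda=(-1)^{\binom k3}\,w_0\bigl(\partial_{w_0}(x^{\lambda+\delta_k})\bigr)\in\osym_k,
\]
where $\lambda$ has at most $k$ rows. By \cite[Theorem 3.8]{E} they agree with those defined in \cite{EK} through odd Kostka numbers. They form a basis of $\osym_k$, and modulo $2$ they are the usual Schur polynomials. The odd Littlewood-Richardson rule \cite[Theorem 4.8]{E} says that $s_\mu s_\nu=\sum_\lambda c_{\mu\nu}^\lambda s_\lambda$, where
\begin{equation}\label{eqn-lr}
c_{\mu\nu}^\lambda=(-1)^{N(\mu)+N(\lambda)}\sum_S(-1)^{N^<(S)}.
\end{equation}
Here $S$ runs over the Littlewood-Richardson tableaux of shape $\lambda/\mu$ and content $\nu$, and $N(\lambda)=\sum_{i<j}\lambda_i\lambda_j$. After filling $\mu$ with zeros, $N^<(S)$ counts the pairs of boxes of which the first lies in a higher row and has a smaller entry.

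By \eqref{eqn-lr}, $c_{\mu\nu}^\lambda\neq0$ forces $\mu,\nu\subseteq\lambda$, so the $s_\lambda$ with $\lambda_1>n-k$ span a two-sided ideal. The odd Kostka matrix is unitriangular, so this ideal is generated by the $h_m=s_{(m)}$ with $m>n-k$. The quotient is the odd Grassmannian ring $\oh_{k,n}$ of \cite[Section 5]{EKL}.

Write $f(0)$ for the constant term of $f$.

\begin{lem}\label{lem-schur}
Embed $\osym_k$ in $\opol_n$ by $y_j\mapsto y_{n-k+j}$. There is at most one $w\in S_n$ for which $(\partial_ws_\lambda)(0)$ is nonzero, and this value is then $\pm1$.
\end{lem}

\begin{proof}
Let $\gamma$ be the automorphism $y_j\mapsto y_{n+1-j}$ of $\opol_n$. By \eqref{eqn-K}, $\gamma\partial_i\gamma=\pm\partial_{n-i}$. The longest element $w_0\in S_k$ sends $y_j$ to $y_{k+1-j}$ times a sign independent of $j$. So the image of $s_\lambda$ is $\pm\gamma(f)$, where $f=\partial_{w_0}(x^{\lambda+\delta_k})$ is formed in the first $k$ variables. It suffices to prove the assertion for $f$.

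Choose $m\geq n$ with $\lambda+\delta_k\subseteq\delta_m$. A partition $\mu\subsetneq\delta_m$, written with $m$ parts, has two equal parts. Take the least $i$ with $\mu_i=\mu_{i+1}$. Adding a box in row $i$ gives a partition $\mu^+\subseteq\delta_m$, and $\partial_i(x^{\mu^+})=\pm x^\mu$ because $x^\mu\in K_i$. By induction $x^{\lambda+\delta_k}$, and hence $f$, is obtained from $\pm x^{\delta_m}$ by divided differences. Thus $f=\pm\sch_v$ for some $v\in S_m$, and \eqref{eqn-schubert} finishes the proof.
\end{proof}

\section{Odd cohomology}\label{sec-oh}

\subsection{Definition and basic properties}

A \textit{filtered space} is a space $X$ with subspaces $X_0\subseteq X_1\subseteq\cdots$ which eventually equal $X$. A \textit{filtered group} is a topological group so filtered that $G_0=\{1\}$ and $G_rG_s\subseteq G_{r+s}$. Maps are to preserve filtrations, and actions are to satisfy $G_rX_s\subseteq X_{r+s}$.

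Write $C(X)$ for the normalized integral singular chains, filtered by the $C(X_r)$. We call the filtration index \textit{weight}. The shuffle product makes $C(G)$ a filtered dg ring. By a \textit{$G$-module} we mean a dg module over $C(G)$, in nonnegative homological degrees, with a compatible finite filtration in nonnegative weights whose quotients are free abelian. Examples are the trivial module $\Z$ in weight $0$ and the chains $C(X,Y)$ of a pair of filtered $G$-spaces with $Y_r=Y\cap X_r$. A bar denotes the associated graded object. Note that the weight $0$ part of $\overline C(G)$ is $\Z$.

For a right module $L$ and a left module $M$, let
\[
B(L,G,M)=\bigoplus_{p\geq0}L\otimes(C(G)/\Z)^{\otimes p}\otimes M
\]
be the normalized bar complex, filtered by total weight. Its differential is the alternating sum of the face maps plus $(-1)^p$ times the internal differential. Let $A_G(M)$ be the $\Z$-linear dual of $B(\Z,G,M)$ or of $B(M,G,\Z)$, according as $M$ is a left or a right module. Deconcatenation makes $A_G=A_G(\Z)$ a dg ring, and $A_G(M)$ a left or right dg module over it respectively.

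We use the standard comparison with classifying spaces \cite[Section 6]{FHT}. Naturally in $G$, the dg ring $A_G$ is quasi-isomorphic to $C^*(BG;\Z)$. Under this comparison the module $A_G(C(X))$ corresponds to the cochains of the Borel construction $EG\times_GX$.

Let $F^rA_G(M)$ consist of the cochains which vanish in weights less than $r$. The products satisfy $F^rF^s\subseteq F^{r+s}$.

\begin{defn}
The \textit{odd cohomology} of $M$ is the bigraded group
\[
\oh_G(M)=\bigoplus_{i,r}H^i\bigl(F^rA_G(M)/F^{r+1}A_G(M)\bigr)=\Ext_{\overline C(G)}(\overline M,\Z).
\]
Its differential is the connecting homomorphism, of bidegree $(1,1)$. We write $\oh_G(X,Y)$ when $M=C(X,Y)$, and call the ring $\oh_G=\oh_G(\Z)$ the odd cohomology of $BG$.
\end{defn}

Call a filtered cochain complex, or its odd cohomology, \textit{pure} if $H^i(F^r/F^{r+1})=0$ for $i\neq r$. The two gradings then merge into one. For example, if $G$ is trivial and $X$ is a finite CW complex filtered by skeleta, then $\oh_G(X)$ is pure and is the cellular cochain complex. The next lemma is the d\'ecalage of \cite{Del}.

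\begin{lem}\label{lem-pure}
Let $\cH$ be a dg category whose morphism complexes have complete decreasing filtrations, compatible with composition and units, with $F^r$ everything for $r\ll0$. Suppose these complexes are pure. Then $\cH$ is naturally quasi-equivalent to the dg category $\cE$ with morphism complexes $\bigoplus_iH^i(F^i/F^{i+1})$ and the connecting homomorphism as differential.
\end{lem}

This includes the case of a dg ring and, by using two objects, that of a dg ring together with a module.

\begin{proof}
Write $D$ for the differential of $\cH$. Let $\cH'$ be the dg subcategory whose morphisms of degree $i$ are the $a\in F^i\cH^i$ with $Da\in F^{i+1}$. We show that the inclusion $\cH'\to\cH$ and the evident surjection $\cH'\to\cE$ are quasi-isomorphisms on morphism complexes.

Purity says that if $a\in F^r\cH^i$, $Da\in F^{r+1}$ and $r\neq i$, then $a\in F^{r+1}+DF^r$. Repeating this for $r<i$, we can move any $a\in\cH^i$ with $Da\in F^{i+1}$ into $\cH'$ by adding a coboundary. Applied to cocycles, and to primitives of elements of $\cH'$, this shows that the inclusion is surjective and injective on cohomology.

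Repeating it for $r>i$ and using completeness, we see that every cocycle in $F^{i+1}\cH^i$ lies in $DF^{i+1}$. The kernel of $\cH'\to\cE$ in degree $i$ is $F^{i+1}\cH^i+D(F^i\cH^{i-1})$. Its cocycles therefore lie in $D(F^i\cH^{i-1})$. Since $F^i\cH^{i-1}$ is contained in the kernel, the kernel is acyclic.
\end{proof}

\begin{lem}[Leray-Hirsch]\label{lem-lh}
Let $H$ be a subgroup of $G$ with the induced filtration. Suppose that homogeneous classes $z_1,\ldots,z_m\in\oh_H$ pull back to a $\Z$-basis of $\oh_H(G)$. Then for every left $G$-module $M$ the map
\[
\oh_G(M)^{\oplus m}\to\oh_H(M),\qquad(a_j)\mapsto\sum_jz_j\cdot\mathrm{res}(a_j),
\]
is bijective.
\end{lem}

\begin{proof}
Put $R=\overline C(G)$. Choose cocycles representing the $z_j$. The map is then induced by a chain map, defined naturally for all weight graded dg $R$-modules $V$ which are free abelian and bounded below in both gradings. It is a quasi-isomorphism for $V=R$ by hypothesis. For a free module $R\otimes V'$ it is obtained from this case by applying $\Hom_\Z(V',-)$, so it is again a quasi-isomorphism.

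Fix a weight $r$. If $V$ lives in weights greater than $r$, both sides vanish in weight $r$. In general there is an exact sequence $0\to V''\to R\otimes V\to V\to0$. The lowest weight of $V''$ exceeds that of $V$, because $R$ is $\Z$ in weight $0$. The five lemma and descending induction on the lowest weight prove the claim in weight $r$.
\end{proof}

\subsection{Length in the orthogonal group}

From now on $G=O(n)$ and $T=O(1)^n$ is its diagonal subgroup. Let $t_i\in T$ change the sign of the $i$-th coordinate. For $0\leq\phi\leq\pi$ let $\rho_i(\phi)$ be the reflection which acts on coordinates $i,i+1$ by
\[
\begin{pmatrix}-\cos\phi&\sin\phi\\ \sin\phi&\cos\phi\end{pmatrix}
\]
and fixes the other coordinates. The arc $\rho_i$ runs from $t_i$ through the permutation matrix $s_i$ to $t_{i+1}$.

\begin{defn}
Let $\Sigma$ be the union of the arcs $\rho_i$ and the points $t_j$. We filter $G$ by letting $G_r$ be the set of products of at most $r$ elements of $\Sigma$.
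\end{defn}

To describe $G_r$ we recall the Bruhat decomposition (see \cite{RS}, \cite{PS}). Let $U$ be the group of upper triangular matrices with positive diagonal. The sets $E_u=G\cap UuU$, for signed permutation matrices $u$, partition $G$. For $t\in T$ we have $E_{tu}=tE_u$ and $E_{ut}=E_ut$. Gram-Schmidt identifies $E_u$ with $UuU/U$. It follows that $E_{s_i}$ is the interior of the arc $\rho_i$, and that for a reduced word $w=s_{i_1}\cdots s_{i_l}$ multiplication is a bijection
\[
E_{s_{i_1}}\times\cdots\times E_{s_{i_l}}\to E_w.
\]
The maps $(\phi_1,\ldots,\phi_l)\mapsto t\rho_{i_1}(\phi_1)\cdots\rho_{i_l}(\phi_l)$ are the characteristic maps of a CW structure with cells $E_{tw}$. Put $\|tw\|=|t|+\ell(w)$, where $|t|$ is the number of entries $-1$ in $t$.

\begin{lem}\label{lem-length}
The set $G_r$ is the subcomplex formed by the cells $E_u$ with $\|u\|\leq r$.
\end{lem}

\begin{proof}
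The set $G_r$ is compact and contains these cells. It remains to see that, for $g\in\Sigma$, the set $E_ug$ meets only cells $E_v$ with $\|v\|\leq\|u\|+1$. Write $u=tw$. The claim is clear if $g=t_j$, or if $g\in E_{s_i}$ and $ws_i>w$. If $g\in E_{s_i}$ and $ws_i<w$, then $E_u=E_{u'}E_{s_i}$, where $u'=us_i$ and $\|u'\|=\|u\|-1$. Now $E_{s_i}g$ lies in the group of rotations of coordinates $i,i+1$, which is
\[
\{1,\ t_it_{i+1}\}\cup E_{s_i}t_i\cup E_{s_i}t_{i+1}.
\]
By the cases already treated, the product of $E_{u'}$ with this group meets only cells $E_v$ with $\|v\|\leq\|u'\|+2$.
\end{proof}

The \textit{block subgroup} $P=P_J=O(n_1)\times\cdots\times O(n_m)$ is the union of the cells $E_{tv}$ with $v\in W_J$. We give it the induced filtration. By Lemma \ref{lem-length}, its projections to the factors are filtered. Let ${}^JW$ be the set of shortest representatives of the cosets $W_Jw$. For $v\in W_J$ and $w\in{}^JW$,
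\begin{equation}\label{eqn-factor}
E_{tv}\times E_w\to E_{tvw}\ \text{ is bijective},\qquad\|tvw\|=\|tv\|+\ell(w).
\end{equation}
So the images of the $E_w$ with $w\in{}^JW$ are the cells of the real partial flag manifold $P\backslash G$; these are its Schubert cells. We filter $P\backslash G$ by skeleta. The $r$-skeleton is the image of $G_r$, so the projection and the right action of $G$ are filtered.

A continuous character $\varepsilon:P\to\{\pm1\}$ defines a $P$-module $\Z_\varepsilon$ in weight $0$. We use the same symbol for the associated local systems on $P\backslash G$ and $BP$.

\begin{lem}\label{lem-quotient}
Let $Y\subseteq X$ be subcomplexes of $P\backslash G$, with preimages $\widetilde Y\subseteq\widetilde X$ in $G$. The projection
\[
B(\Z_\varepsilon,P,C(\widetilde X,\widetilde Y))\to C(X,Y;\Z_\varepsilon)
\]
is a quasi-isomorphism on associated graded complexes. In particular, $\oh_P(\widetilde X,\widetilde Y)$ is pure and is the cellular cochain complex of $(X,Y)$.
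\end{lem}

\begin{proof}
By the five lemma we may assume that $X$ is $Y$ with one cell $w$ attached. Let $l=\ell(w)$, and let $I^l\to G_l$ be the characteristic map of $E_w$. By \eqref{eqn-factor} and Lemma \ref{lem-length}, multiplication is, for each $r$, a relative homeomorphism of finite CW pairs
\[
P_{r-l}\times(I^l,\partial I^l)\to(\widetilde X_r,\widetilde Y_r),
\]
where $P_{r-l}$ is empty if $r<l$. So we may replace $C(\widetilde X,\widetilde Y)$ by the free $C(P)$-module on the fundamental cycle of the cube, in degree and weight $l$. The bar complex of this module contracts onto its generator, compatibly with weights. The generator projects to the class of the cell, which spans the homology of $\overline C(X,Y;\Z_\varepsilon)$.
\end{proof}

These identifications are natural in the pair. For block subgroups $P\subseteq Q$, they turn restriction from $Q$ to $P$ into pullback along the cellular map $P\backslash G\to Q\backslash G$.

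\subsection{Comparison with the algebraic definition}

\begin{lem}\label{lem-torus}
The ring $\oh_T$ is pure and is isomorphic to $(\opol_n,d)$.
\end{lem}

\begin{proof}
For $n=1$ the bar complex has one generator $[t|\cdots|t]$ in each degree $p$, and its weight is $p$. Its dual is $\Z[y]$, and we choose the sign of $y$ so that $dy=2y^2$. In general let $y_i$ be the pullback of $y$ along the $i$-th projection. The ring $\overline C(T)$ is the tensor product of the rings $\Z[\theta_i]/(\theta_i^2)$, where $\theta_i$ is the class of $t_i$ in weight $1$. By the K\"unneth formula, its Ext algebra is the graded tensor product of the $\Z[y_i]$.
\end{proof}

The next proposition is where the signs of the odd theory are determined.

\begin{prop}\label{prop-rank-one}
Let $Q=P_{\{i\}}$. For every left $Q$-module $M$, restriction to $T$ is injective on $\oh_Q(M)$, and each element of $\oh_T(M)$ is uniquely of the form $a+x_ib$ with $a,b\in\oh_Q(M)$. Moreover $\oh_Q=K_i$.
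\end{prop}

\begin{proof}
The circle $T\backslash Q$ has one $0$-cell and one $1$-cell. Regard $\rho_i$ as a $1$-simplex of weight $1$, with boundary $\theta_{i+1}-\theta_i$. Then $[\,]\rho_i+[\theta_{i+1}-\theta_i]1$ is a cycle in $\overline B(\Z,T,C(Q))$. It projects to the $1$-cell, and the pullback of $x_i$ takes the value $\pm1$ on it. By Lemma \ref{lem-quotient}, $1$ and $x_i$ pull back to a basis of $\oh_T(Q)$. The first assertion follows from Lemma \ref{lem-lh}.

In particular $\opol_n=\oh_Q\oplus x_i\oh_Q$. In view of \eqref{eqn-K}, it is enough to show that $K_i\subseteq\oh_Q$. Pulling back along the projections of $Q$ to its factors, we reduce to showing that $y_1+y_2$ and $y_1y_2$ lie in $\oh_Q$ when $Q=O(2)$.

In this case the decomposition shows that $\oh_Q$ is a direct summand of $\opol_2$, of rank $1$ in degree $1$ and rank $2$ in degree $2$. Its elements vanish on those cycles of $\overline B(\Z,T,\Z)$ which bound in $\overline B(\Z,Q,\Z)$. One such cycle is $[\theta_2]-[\theta_1]$. For another, write $\rho=\rho_1$. The boundary of $[\rho|\theta_1]+[\theta_2|\rho]$ is
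\[
[\theta_2|\theta_2]-[\theta_1|\theta_1]-[\rho\theta_1+\theta_2\rho].
\]
Multiplying matrices gives $t_2\rho(\phi)=\rho(\pi-\phi)t_1$. So $\rho t_1+t_2\rho$ is the sum of a path in $Q_2$ and its reverse, and is a boundary in $C(Q_2)$. Hence $[\theta_2|\theta_2]-[\theta_1|\theta_1]$ bounds.

These two cycles show that in degrees $1$ and $2$ the ring $\oh_Q$ is contained in
\[
\Z(y_1+y_2)\qquad\text{and}\qquad\Z(y_1^2+y_2^2)\oplus\Z y_1y_2.
\]
Being a direct summand of the same ranks, it equals these groups.
\end{proof}

By Lemma \ref{lem-quotient}, $\oh_T(G)$ is the cellular cochain complex of the full flag manifold $T\backslash G$. Orient its cells, write $c(w)$ for the value of a cochain on the cell $w$, and let $w^*$ be the cochain dual to that cell. Pullback from a point gives the \textit{characteristic map}
\[
\chi:\opol_n=\oh_T\to\oh_T(G),\qquad f\mapsto f\cdot1.
\]

\begin{thm}[Odd Bernstein-Gelfand-Gelfand formula]\label{thm-bgg}
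For $f\in\opol_n$ and $w\in S_n$,
\[
\chi(f)(w)=\pm(\partial_{w^{-1}}f)(0),
\]
with a sign depending only on $w$. In particular $\chi(\sch_w)=\pm w^*$.
\end{thm}

\begin{proof}
Fix $i$ and let $Q=P_{\{i\}}$. Proposition \ref{prop-rank-one} defines an operator $\partial_i(a+x_ib)=b$ on $\oh_T(M)$, natural in the $Q$-module $M$. On $\oh_T$ it is the odd divided difference operator, by \eqref{eqn-K}. By naturality it commutes with $\chi$. Since the value of $\chi(f)$ on the $0$-cell is $f(0)$, the theorem will follow by induction on length from
\begin{equation}\label{eqn-step}
c(s_iw)=\pm(\partial_ic)(w)\qquad(c\in\oh_T(G),\ s_iw>w),
\end{equation}
with a sign independent of $c$.

The subgroup $\oh_Q(G)$ consists of the cochains pulled back from $Q\backslash G$. It is spanned by the $v^*$ with $s_iv>v$, so its elements vanish on $s_iw$. It remains to evaluate $x_iv^*$ on $s_iw$ when $s_iv>v$ and $\ell(v)=\ell(w)$. Let $Y$ be the $(\ell(w)-1)$-skeleton of $Q\backslash G$, and let $X$ be its union with the cell $w$. The value can be computed after restriction to $\widetilde X$. If $v\neq w$, then $v^*$ restricts to zero, and so does $x_iv^*$.

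If $v=w$, the restriction of $w^*$ comes from a generator of $\oh_Q(\widetilde X,\widetilde Y)\cong\Z$. The group $\oh_T(\widetilde X,\widetilde Y)$ has the basis $w^*,(s_iw)^*$ by Lemma \ref{lem-quotient}, and the basis $w^*,x_iw^*$ by Proposition \ref{prop-rank-one}. Comparing degrees gives $x_iw^*=\pm(s_iw)^*$ there. This proves \eqref{eqn-step}. The last assertion follows from \eqref{eqn-schubert}.
\end{proof}

\begin{thm}\label{thm-borel}
For every block subgroup $P=P_J$, the ring $\oh_P$ is pure, and restriction to $T$ identifies it with $(\osym_J,d)$. There are zigzags of quasi-isomorphisms of dg rings
\[
(\osym_J,d)\simeq C^*(BP_J;\Z),
\]
natural with respect to inclusions of block subgroups. In particular, $\oh_{O(n)}=\osym_n$ and $(\osym_n,d)\simeq C^*(BO(n);\Z)$.
\end{thm}

\begin{proof}
The subcomplex $T\backslash P$ of $T\backslash G$ consists of the cells $w\in W_J$. By Theorem \ref{thm-bgg}, the corresponding $\sch_w$ pull back to a basis of $\oh_T(P)$. By Lemma \ref{lem-lh}, they form a basis of $\opol_n$ as a right $\oh_P$-module. Since $\sch_1=\pm1$, restriction embeds $\oh_P$ in $\opol_n$. Hence $\oh_P$ is pure and its differential is $d$. For $i\in J$ the restriction factors through $\oh_{P_{\{i\}}}=K_i$, so $\oh_P\subseteq\osym_J$.

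Conversely, write a nonzero $f\in\osym_J$ as $\sum_{w\in W_J}\sch_wa_w$ with $a_w\in\oh_P$. Take $w$ of maximal length with $a_w\neq0$. By \eqref{eqn-schubert} and right linearity, $\partial_{w^{-1}}f=\pm a_w$. Since $\partial_if=0$ for all $i\in J$, this forces $w=1$, so $f\in\oh_P$. The quasi-isomorphisms now come from Lemma \ref{lem-pure} applied to $A_P$.
\end{proof}

Naturality for $T\subset O(n)$ and for $O(a)\times O(b)\subset O(a+b)$ gives the assertions in the introduction about restriction and the Whitney sum.

\section{Real Schubert calculus}\label{sec-schubert}

\subsection{Odd Schur functions and Schubert cells}

Let $P=O(n-k)\times O(k)$. Taking the span of the last $k$ rows identifies $P\backslash G$ with $\Gr=\Gr_k(\R^n)$. Its Schubert cells are indexed as usual by the partitions $\lambda$ in the rectangle with $k$ rows and $n-k$ columns, and the cell $\lambda$ has dimension $|\lambda|$. Let $\lambda^*$ be the dual cellular cochain, and put $\lambda^*=0$ if $\lambda$ does not fit in the rectangle.

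The cellular cochain complex of $\Gr$ is $\oh_P(G)$. Through the projection $P\to O(k)$ it is a left dg module over $\oh_{O(k)}=\osym_k$. By Lemma \ref{lem-pure}, this ring and module are together quasi-isomorphic to $C^*(BO(k);\Z)$ acting on $C^*(\Gr;\Z)$ by cup product, through the classifying map of the tautological bundle.

\begin{thm}\label{thm-lr}
The Schubert cells can be oriented so that $s_\lambda\cdot1=\lambda^*$ for all $\lambda$. With these orientations,
\[
s_\mu\cdot\nu^*=\sum_\lambda c_{\mu\nu}^\lambda\,\lambda^*,
\]
where $c_{\mu\nu}^\lambda$ is the odd Littlewood-Richardson coefficient \eqref{eqn-lr}. The differential $d$ descends to $\oh_{k,n}$, and $f\mapsto f\cdot1$ is an isomorphism from $(\oh_{k,n},d)$ to the cellular cochain complex of $\Gr$.
\end{thm}

\begin{proof}
Pullback to $T\backslash G$ sends the nonzero $\lambda^*$ to distinct elements $\pm w^*$. It sends $s_\lambda\cdot1$ to $\chi(s_\lambda)$, with $s_\lambda$ placed in the last $k$ variables. By Theorem \ref{thm-bgg} and Lemma \ref{lem-schur}, $s_\lambda\cdot1$ is either zero or $\pm\kappa^*$ for a single partition $\kappa$.

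To decide which, reduce modulo $2$. Then $s_\lambda$ and the $\partial_i$ become their even counterparts. So the integers $(\partial_{w^{-1}}s_\lambda)(0)$ are congruent to the coefficients in the Schubert expansion of the ordinary Schur polynomial on the complex Grassmannian \cite{BGG}. That polynomial gives, up to sign, the Schubert class $\lambda$ if $\lambda$ fits in the rectangle, and zero otherwise. Hence $s_\lambda\cdot1=\pm\lambda^*$, and we orient the cell to make the sign positive.

Now $s_\mu\cdot\nu^*=(s_\mu s_\nu)\cdot1$, which is the product formula. Finally, $f\mapsto f\cdot1$ is a surjective chain map whose kernel is spanned by the $s_\lambda$ with $\lambda_1>n-k$.
\end{proof}

\begin{example}
In $\oh_{2,4}$ we have $s_{(1)}=e_1$, $s_{(1,1)}=-e_2$ and $s_{(2,1)}=-e_1e_2$. The nonzero differentials of basis elements are
\[
ds_{(1)}=2s_{(2)}+2s_{(1,1)},\qquad ds_{(1,1)}=2s_{(2,1)},\qquad ds_{(2)}=-2s_{(2,1)}.
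\]
This gives the cohomology groups $\Z,0,\Z/2,\Z/2,\Z$ of $\Gr_2(\R^4)$. The cochains $s_{(1)}$ and $s_{(1,1)}$ anticommute, although one of them has even degree.
\end{example}

\subsection{The integral cohomology ring}

\begin{cor}\label{cor-ring}
The isomorphism $H(\oh_{k,n},d)\cong H^*(\Gr;\Z)$ given by Theorem \ref{thm-lr} is an isomorphism of rings.
\end{cor}

\begin{proof}
We use classical results of Ehresmann, Borel and Takeuchi, which are collected in \cite{He}. All torsion in $H^*(\Gr;\Z)$ has order $2$. The even part of $H^*(\Gr;\Q)$ is generated by the Pontryagin classes of the tautological bundle. The odd part vanishes unless $k$ and $n-k$ are both odd, and then it is generated over the even part by one class of degree $n-1$.

By the first fact, it suffices to compare the product of $\oh_{k,n}$ with the cup product on cohomology with coefficients in $\Z/2$ and in $\Q$. The complexes in our zigzags are torsion free, so the comparison of modules persists over both. Thus the two products agree whenever the left factor comes from $BO(k)$. Modulo $2$ every class does, since $d$ vanishes.

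Over $\Q$ this settles the case where the left factor has even degree. If both factors have odd degree, both products lie in a degree congruent to $2$ modulo $4$, and so vanish. For the remaining case it is enough to show that the even classes are central in $H(\oh_{k,n},d)\otimes\Q$.

Let $q_j$ be the ordinary elementary symmetric polynomial of degree $2j$ in $y_1^2,\ldots,y_k^2$. It lies in every $K_i$, so it is a central cocycle of $\osym_k$. Modulo $2$ its class is the square of the $2j$-th Stiefel-Whitney class, as is the Pontryagin class $p_j$. The quotient of $H^*(BO(k);\Z)$ by its torsion is the polynomial ring on the $p_j$, and $[q_j]-p_j$ is divisible by $2$. Hence the $[q_j]$ generate $H^*(BO(k);\Q)$, which proves centrality.
\end{proof}

\begin{rem}
For $BO(k)$ we have compared dg rings. For the compact Grassmannian we have compared dg modules and cohomology rings. We have not shown that $(\oh_{k,n},d)$ and $C^*(\Gr;\Z)$ are quasi-isomorphic as dg rings.
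\end{rem}

\section{Translation to sheaves}\label{sec-sheaves}

\subsection{Direct images from partial flag manifolds}

Let $D^b_G(\mathrm{pt};\Z)$ be the derived category of complexes of sheaves on $BG$ whose total cohomology is locally constant and finitely generated. We use the standard equivalence between complexes with locally constant cohomology on $BG$ and dg modules over $C(G)$, which respects the dg enhancements \cite{Hol}.

Let $P=P_J$, let $\varepsilon$ be a character as before, and let $\pi_J:BP\to BG$. The derived direct image $\pi_{J*}\Z_\varepsilon$ corresponds to the twisted cochains of the fiber, that is, to the dual of the right $G$-module
\[
M_{J,\varepsilon}=C(P\backslash G;\Z_\varepsilon).
\]
These modules have finitely generated homology. Duality therefore identifies the dg category of the sheaves $\pi_{J*}\Z_\varepsilon$ with the opposite of the derived dg category of the modules $M_{J,\varepsilon}$.

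On the algebraic side, let $\osym_J^\varepsilon$ be the right $\osym_n$-module $\osym_J$ with the differential
\begin{equation}\label{eqn-twist}
d_\varepsilon(f)=df-2\Bigl(\sum_{\varepsilon(t_i)=-1}y_i\Bigr)f.
\end{equation}

\begin{lem}\label{lem-module}
The right dg $\osym_n$-module $\oh_G(M_{J,\varepsilon})$ is pure and isomorphic to $\osym_J^\varepsilon$. As a graded module it is free on the $\sch_w$ with $w\in{}^JW$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-quotient}, $\overline M_{J,\varepsilon}$ is quasi-isomorphic to the derived induced module $\overline B(\Z_\varepsilon,P,C(G))$. By Shapiro's lemma, restriction to $P$ and to the base point is therefore an isomorphism of right dg modules
\[
\oh_G(M_{J,\varepsilon})\to\oh_P(\Z_\varepsilon).
\]
Elements of positive weight act by zero on $\overline\Z_\varepsilon$, so this is the trivial module. Hence $\oh_P(\Z_\varepsilon)$ is pure, and free over $\oh_P=\osym_J$ on a generator $1$ of degree $0$.

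The differential is determined by its value $\sum_ic_iy_i$ on $1$. We find $c_i$ by restricting to the $i$-th factor of $T$. It vanishes exactly when that factor has nonzero invariants in $\Z_\varepsilon$, that is, when $\varepsilon(t_i)=1$. Otherwise, the square of the differential sends $1$ to $c_i(c_i+2)y_i^2$, so $c_i=-2$. This gives \eqref{eqn-twist}.

For $w\in{}^JW$ we have $\sch_w\in\osym_J$ by \eqref{eqn-schubert}. By Theorem \ref{thm-bgg}, these classes pull back to a basis of $\oh_P(G)$. Lemma \ref{lem-lh} shows that they are a basis of $\oh_P$ over $\oh_G$.
\end{proof}

\begin{thm}\label{thm-sheaves}
The dg category of the sheaves $\pi_{J*}\Z_\varepsilon$ on $BO(n)$ is quasi-equivalent to the dg category of the right dg modules $\osym_J^\varepsilon$. Thus, compatibly with composition,
\[
\RHom(\pi_{J*}\Z_\varepsilon,\pi_{J'*}\Z_{\varepsilon'})\simeq\Hom_{\osym_n}(\osym_J^\varepsilon,\osym_{J'}^{\varepsilon'}).
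\]
The right side is the underived complex of graded module maps, with the commutator differential.
\end{thm}

\begin{proof}
For right $G$-modules $M',M$, let $\cH(M',M)$ be the complex of comodule maps $B(M',G,\Z)\to B(M,G,\Z)$ over the coalgebra $B(\Z,G,\Z)$. As a graded group it is $\Hom_\Z(B(M',G,\Z),M)$. This is the usual bar model for $\RHom_{C(G)}(M',M)$, and it has a strictly associative composition. Let $F^r$ consist of the maps which lower weight by at least $r$. This filtration is multiplicative and complete, and $F^r$ is everything for $r\ll0$ because $M$ has a finite filtration. The weight filtrations split as filtrations of graded groups, so the associated graded complex computes $\Ext_R(\overline M{}',\overline M)$, where $R=\overline C(G)$.

Since $\cH(M,\Z)=A_G(M)$, composition gives a bigraded map
\begin{equation}\label{eqn-faithful}
\Ext_R(\overline M{}',\overline M)\to\Hom_{\osym_n}\bigl(\oh_G(M),\oh_G(M')\bigr).
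\end{equation}
It is compatible with composition. By the Leibniz rule, it takes the connecting homomorphism to the commutator differential. We claim that it is bijective when $M=M_{J,\varepsilon}$.

Work in the derived category of weight graded dg $R$-modules. The basis in Lemma \ref{lem-module} defines a morphism $\varphi$ from $\overline M$ to a finite sum of shifted copies of $\Z$, and $\varphi$ induces an isomorphism on $\Ext_R(-,\Z)$. So its cone $V$ has $\Ext_R(V,\Z)=0$. The homology of $V$ is finitely generated. Suppose it is nonzero, and let $r$ be the least weight in which it occurs. Since $R$ is $\Z$ in weight $0$, the bar complex shows that $V\otimes^{\mathbf L}_R\Z$ has the same homology as $V$ in weight $r$. Universal coefficients then give $\Ext_R(V,\Z)\neq0$, a contradiction. Thus $\varphi$ is an isomorphism. This reduces the claim to $M=\Z$, where it is clear.

By Lemma \ref{lem-module}, the right side of \eqref{eqn-faithful} is concentrated in bidegrees $(i,i)$ when $M$ and $M'$ are both among the $M_{J,\varepsilon}$. So $\cH$ is pure on these objects. Lemma \ref{lem-pure} and \eqref{eqn-faithful} identify its opposite with the dg category of the $\osym_J^\varepsilon$.
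\end{proof}

The splitting of $\overline M_{J,\varepsilon}$ into shifted trivial modules plays the role of the decomposition theorem. Only the associated graded module is claimed to split, and not the sheaf itself.

\begin{cor}
The category $D^b_{O(n)}(\mathrm{pt};\Z)$ is equivalent to the full triangulated subcategory generated by $(\osym_n,d)$ and $(\osym_n,d-2e_1)$ in the homotopy category of right dg $\osym_n$-modules.
\end{cor}

\begin{proof}
Take $P=G$ in Theorem \ref{thm-sheaves}. The two modules correspond to $\Z$ and $\Z_{\det}$, so it suffices to show that these sheaves generate. By truncation, the category is generated by finitely generated modules $V$ over $\pi_1(BG)=\{1,t\}$. The element $t$ acts by $-1$ on $(t-1)V$ and by $1$ on the quotient. Each of these is the cone of a map between finite sums of copies of $\Z_{\det}$ or of $\Z$.
\end{proof}

\subsection{The odd nilHecke algebra}

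\begin{cor}\label{cor-onh}
Let $\pi:BT\to BO(n)$. For each character $\varepsilon$ of $T$, the dg ring $\RHom(\pi_*\Z_\varepsilon,\pi_*\Z_\varepsilon)$ is quasi-isomorphic to $\onh_n$ with the differential $[d_\varepsilon,-]$. For $\varepsilon(t_i)=(-1)^{i-1}$, this differential is
\[
x_j\mapsto2x_j^2,\qquad\partial_i\mapsto2.
\]
\end{cor}

\begin{proof}
The first assertion is the case $J=J'=\emptyset$ of Theorem \ref{thm-sheaves}. For the second, put $z=x_2+x_4+\cdots$, so that $d_\varepsilon(f)=df+2zf$. Then
\[
[d_\varepsilon,x_j]=2(-1)^{j-1}x_j^2+2(zx_j+x_jz)=2x_j^2
\]
for either parity of $j$. The operator $[d_\varepsilon,\partial_i]=d_\varepsilon\partial_i+\partial_id_\varepsilon$ is right $K_i$-linear, because $d$ preserves $K_i$. It sends $1$ to $\partial_i(2z)=2$. Since $d_\varepsilon(x_i)=2x_i^2-2x_iz$, it sends $x_i$ to
\[
2z+2(x_i-x_{i+1})-2(z-x_{i+1})=2x_i.
\]
By \eqref{eqn-K}, it is multiplication by $2$.
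\end{proof}

\begin{rem}
Ellis and Qi arrived at the differential $x_j\mapsto x_j^2$, $\partial_i\mapsto1$ by asking that it be local in the diagrammatics of $\onh_n$. Its acyclicity for $n\geq2$ categorifies the relation $E^2=0$ in quantum $\mathfrak{sl}_2$ at a fourth root of unity \cite{EQ}. Corollary \ref{cor-onh} gives a geometric reason for this. The alternating local system has monodromy $-1$ around each circle $T\backslash P_{\{i\}}$, so its direct image vanishes once $2$ is inverted.
\end{rem}

\end{document}
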